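\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\1{\mathbf{1}}
\def\ii{\mathrm{i}}
\def\wt{\operatorname{wt}}
\def\aut{\operatorname{aut}}
\def\tr{\operatorname{tr}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\fs{\mathfrak{s}}
\def\ER{Erd\H{o}s-R\'{e}nyi }
\def\BF{Bohman-Frieze }
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{The Cycle Structure of the Bohman-Frieze Process\\ Near Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \BF process two random edges are offered at each step. The first is added if both its ends are isolated, and the second is added otherwise. We determine the cycle structure of this process, and of every bounded-size Achlioptas process, through the phase transition. At time $t_c+\eps$, where $\eps\to0$ is either negative or $o(n^{-1/4})$, we give an asymptotic formula for the law of the kernel, weighted by the number of unicyclic components. Up to two constants it is the formula known for the \ER process, and the exponent $1/4$ cannot be improved.

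In particular, below the critical window the probability of a complex component is asymptotic to a constant times $1/(|\eps|^3n)$. At $t_c$ the graph has no complex component with probability tending to $\sqrt{2/3}$, and no cycle with probability asymptotic to a constant times $n^{-1/6}$. Above the window, the kernel of the giant component is asymptotically a random cubic multigraph. The proof replaces graph enumeration by an exact Gaussian integral, which we evaluate by the saddle point method.
\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} discovered that a random graph with $n$ vertices and $tn/2$ edges changes character at $t=1$. The change shows in the sizes of the components, and equally in their cycles. The cycles are understood with great precision. Britikov \cite{Br} and Flajolet, Knuth and Pittel \cite{FKP} studied the probability that there are none. {\L}uczak \cite{L90,L91}, {\L}uczak, Pittel and Wierman \cite{LPW}, and Janson, Knuth, {\L}uczak and Pittel \cite{JKLP} described the components with several cycles. These results rest on counting graphs, which is possible because the random graph is uniformly distributed.

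In an Achlioptas process a rule selects one of two random edges at each step, and uniformity is lost. Bohman and Frieze \cite{BF} showed that the choice can delay the giant component. Spencer and Wormald \cite{SW} located the critical time $t_c$ of every bounded-size rule.

Kang, Perkins and Spencer \cite{KPS} examined the \BF process at times $t_c\pm\eps$ with $\eps$ fixed. Their first theorem says that at $t_c-\eps$ there is with high probability no complex component. It also says that, as $\eps\to0$, there are about $\frac12\log(1/\eps)$ unicyclic components, and that there is no cycle with probability about $\sqrt\eps$. They also studied the component sizes and the small supercritical components. (We do not use their third theorem, which is the subject of an erratum.)

Much more is now known about the sizes, through work of Sen \cite{Sen}, Bhamidi, Budhiraja and Wang \cite{BBW1,BBW2}, Riordan and Warnke \cite{RW}, and Kang and Riordan \cite{KR}. For cycles, the closest result is in \cite{BBW2}: inside the window $\eps=O(n^{-1/3})$, the rescaled sizes and the surpluses of the largest components have the \ER limit. Such a limit theorem does not estimate probabilities that tend to zero, and it does not apply outside the window.

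In this paper we extend the enumerative formulas themselves to all bounded-size rules. One theorem covers the barely subcritical regime, the window, and the supercritical regime up to $\eps=o(n^{-1/4})$. It gives relative error $o(1)$ for events with probability as small as $\exp(-n^{1/4-o(1)})$.

We use the idea of \cite{BBW1} that the large components form an inhomogeneous random graph on a set of growing clusters. For such a graph we express the law of the core as a Gaussian integral. The case of an empty core is a form of the forest identity of Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS}; see \cite{BCHS} for its use on the complete graph. Our main task is to evaluate the integral near criticality, where one direction degenerates.

\section{Preliminaries}

Fix $K\ge1$. A component is \emph{small} if it has at most $K$ vertices, and \emph{large} otherwise. The \emph{type} of a vertex is the size of its component if that is small, and $\omega$ otherwise. At each step two ordered pairs of distinct non-adjacent vertices are drawn independently and uniformly, as in \cite{KPS}. A \emph{bounded-size rule} is a function of the four types which selects the pair to be joined. The \BF and \ER processes are examples with $K=1$.

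\paragraph{Notation.}
The graph after $\lfloor tn/2\rfloor$ steps is $G(t)$, and $U(t)$ is its number of unicyclic components. Limits are taken as $n\to\infty$, and `whp' means with probability tending to one. All parameters may depend on $n$, and we pass to subsequences freely. The letters $c$ and $L$ denote small and large positive constants which may change from line to line. We write $x_+=\max(x,0)$ and $0^0=1$.

\paragraph{Cores and Kernels.}
A component is \emph{complex} if it has more edges than vertices. The \emph{core} of a multigraph is its largest subgraph of minimum degree at least two. It consists of one cycle for each unicyclic component, together with the \emph{complex core}. Suppressing the vertices of degree two in the complex core gives the \emph{kernel}, which we consider up to isomorphism. Its \emph{excess} is its number of edges minus its number of vertices.

Let $\aut H$ be the number of automorphisms of $H$, acting on half-edges. Summing over cubic multigraphs with $2r$ vertices, which have excess $r$, gives
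\[
e_r=\sum_H\frac1{\aut H}=\frac{(6r)!}{2^{5r}3^{2r}(3r)!(2r)!},\qquad e_0=1,\quad e_1=\frac5{24}.
\]
The random cubic multigraph $\cK_r$ of the pairing model equals $H$ with probability $1/(e_r\aut H)$.

\paragraph{The Differential Equation Method.}
Let $X=(X_i)$ count the vertices of each type. While there are $O(n)$ edges, a given non-edge with types $i,j$ is added next with probability $2n^{-2}(\kappa_{ij}(X/n)+O(1/n))$. Here $\kappa_{ij}$ is a polynomial. We have $\kappa_{ij}(x)\ge x_ix_j$, since both offered pairs may have these types. The vector $X/n$ follows the solution $x(t)$ of a polynomial system of ODE's, and $x_i(t)>0$ for $t>0$ \cite{SW}. Along this solution put
\[
\gamma^{\rm b}_k=\frac12\sum_{\substack{i,j\le K\\ i+j=k}}\kappa_{ij}x_ix_j\quad(k>K),\qquad
\gamma^{\rm a}_i=\kappa_{i\omega}x_i\quad(i\le K),\qquad \gamma=\kappa_{\omega\omega}.
\]
Thus large components of size $k$ are born at rate about $n\gamma^{\rm b}_k$. Each large vertex attracts components of size $i$ at rate about $\gamma^{\rm a}_i$. Two large vertices are joined at rate about $\gamma/n$.

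\paragraph{Susceptibility.}
Let $B_1=\sum i\gamma^{\rm a}_i$ and $B_2=\sum k^2\gamma^{\rm b}_k+x_\omega\sum i^2\gamma^{\rm a}_i$. The contribution of the large components to the limiting susceptibility satisfies
\begin{equation}\label{riccati}
S'=B_2+2B_1S+\gamma S^2,\qquad S(0)=0,
\end{equation}
and $t_c$ is the blow-up time of this equation \cite{SW}.

\paragraph{An Airy-Type Integral.}
For $y\ge0$ and real $\mu$ define
\[
A_y(\mu)=\frac1{\ii\sqrt{2\pi}}\int_{s_0-\ii\infty}^{s_0+\ii\infty}(s-\mu)^{1-y}e^{s^3/3-\mu s^2/2}\,ds,\qquad s_0>\max(\mu,\mu/2).
\]
This is $\sqrt{2\pi}A(y,\mu)$ in the notation of \cite{JKLP}. Hankel's formula gives
\[
A_y(0)=\sqrt{2\pi}\,3^{-(y+1)/3}\big/\,\Gamma\big((y+1)/3\big).
\]

We shall take $y=3r+u/2$, where $r=O(1+\mu_+^3)$ is a non-negative integer and $u\in[0,2]$ is zero or bounded away from zero. Write $\bar r=r+1$. We choose $s_0=0$ if $\mu\le-1$, and $s_0=2$ if $|\mu|<1$. If $\mu\ge1$, we let $s_0>\mu$ solve $s_0(s_0-\mu)^2=3r+1$. Parametrizing the line gives
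\begin{equation}\label{AJ}
\begin{split}
A_y(\mu)&=e^{s_0^3/3-\mu s_0^2/2}\,\frac{(s_0-\mu)^{1-y}}{\sqrt{2s_0-\mu}}\;J,\\
J&=\E\big[(1+\ii c_1\xi)^{1-y}e^{\ii c_2\xi-\ii c_3\xi^3/3}\big],
\end{split}
\end{equation}
where $\xi$ is standard normal and
\[
c_1=\frac1{(s_0-\mu)\sqrt{2s_0-\mu}},\qquad c_2=\frac{s_0(s_0-\mu)}{\sqrt{2s_0-\mu}},\qquad c_3=(2s_0-\mu)^{-3/2}.
\]
Note that $c_1=O(\bar r^{-1/2})$, $c_2=O(\bar r^{1/2})$ and $c_3=O(1)$.

\begin{lem}\label{airy}
The function $A_y$ is positive, and $J=\Theta(1)$ unless $y=0$ and $\mu$ is unbounded above. For bounded $r$ we have $A_y(\mu)\sim|\mu|^{1/2-y}$ as $\mu\to-\infty$, while as $\mu\to\infty$,
\[
A_0(\mu)\sim\mu^{-5/2}e^{-\mu^3/6},\qquad
A_y(\mu)\sim\frac{\sqrt{2\pi}\,\mu^{y/2-1}}{2^{y/2}\Gamma(y/2)}e^{-\mu^3/6}\quad(y>0).
\]
In all cases $e_rA_y(\mu)\ge c(1+|\mu|)^{-L}e^{-L\mu_+^3}$, and if $\mu'=\mu+o(1+|\mu|)$ then
\begin{equation}\label{slow}
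A_y(\mu')=A_y(\mu)\exp\big(O(\mu_+^2|\mu'-\mu|)+o(1)\big).
\end{equation}
\end{lem}

\begin{proof}
Substituting $z=(s-\mu)^2/2$ and straightening the contour gives
\[
A_y(\mu)=\sqrt{2\pi}\,e^{-\mu^3/6}\cdot\frac1{2\pi\ii}\int(2z)^{-y/2}e^{\mu z+(2z)^{3/2}/3}\,dz.
\]
Now $e^{(2z)^{3/2}/3}$ is the Laplace transform of a $3/2$-stable density $f$. This density is positive, and $f(\mu)\sim(2\pi)^{-1/2}\mu^{-5/2}$ as $\mu\to\infty$. The last factor above is $f(\mu)$ if $y=0$, and otherwise it is the convolution of $f$ with $2^{-y/2}x_+^{y/2-1}/\Gamma(y/2)$. This gives positivity and the asymptotics at $+\infty$. As $\mu\to-\infty$ we have $J\to1$. With continuity, all claims for bounded $r$ follow.

If $r\to\infty$ then $c_2=(3r+1)c_1$ and $c_1,c_3\to0$. Bounded convergence gives $J=(1+3rc_1^2)^{-1/2}+o(1)$. Moreover
\[
A_y(\mu)=e^{-\mu^3/6}\cdot\min_{p>0}\frac{e^{p^3/3+\mu p^2/2}}{p^{3r+1}}\cdot\frac{(s_0-\mu)^{2-u/2}J}{\sqrt{2s_0-\mu}},
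\]
where the minimum is at $p=s_0-\mu=\Theta(\sqrt{r/\mu})=O(\mu)$. The first two factors have logarithmic derivative $O(\mu^2)$, and the third changes by a factor $1+o(1)$ between $\mu$ and $\mu'$. This proves (\ref{slow}). The lower bound follows from $e_r\ge(cr)^r$.
\end{proof}

\section{Main Results}

Our main theorem says that, near $t_c$, the rule affects the cycle structure only through two constants. One rescales the window and the other accounts for short cycles.

\begin{thm}\label{main}
For every bounded-size rule there are constants $\alpha,\beta>0$ with the following property. Let $t=t_c+\eps$, where $\eps\to0$ has either sign and $n\eps_+^4\to0$, and put $\mu=\alpha\eps n^{1/3}$. Let $r=O(1+\mu_+^3)$, let $\cH$ be any set of kernels of excess $r$, and let $u\in[0,1]$ be zero or bounded away from zero. Then
\[
\E\big[u^{U(t)};\ \ker G(t)\in\cH\big]
=\big(\Pr[\cK_r\in\cH]+o(1)\big)\,e_r\,\big(\beta n^{-1/6}\big)^{1-u}A_{3r+u/2}(\mu).
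\]
\end{thm}

The constants are defined in (\ref{constants}). For the \ER process, comparison with \cite{FKP,JKLP} shows that $\alpha=1$ and $\beta=e^{3/4}$. Its kernel whp has vertices of degree four once $n\eps_+^4\to\infty$ \cite{L91}, so the theorem fails beyond the scale $n^{-1/4}$. We now state the consequences in each regime, always for an arbitrary bounded-size rule.

\subsection{Barely Subcritical Regime}

Theorem 1 of \cite{KPS} concerns the \BF rule with $\eps$ fixed. It gives no asymptotics for the probability of a complex component, and its proof does not determine the constant in front of $\sqrt\eps$. We obtain both, all the way to the window.

\begin{cor}\label{sub}
If $\eps\to0$ and $\eps^3n\to\infty$, then
\begin{align*}
\Pr[G(t_c-\eps)\text{ has a complex component}]&\sim\frac5{24\,\alpha^3\eps^3n},\\
\Pr[G(t_c-\eps)\text{ has no cycle}]&\sim\beta\sqrt{\alpha\eps}.
\end{align*}
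\end{cor}

\subsection{Critical Window and Barely Supercritical Regime}

Taking $r=0$ shows that $G(t)$ has no complex component with probability $\sim A_{1/2}(\mu)$, and no cycle with probability $\sim\beta n^{-1/6}A_0(\mu)$. At $t_c$ these expressions equal $\sqrt{2/3}$ and $\beta\sqrt{2\pi}\,n^{-1/6}/(3^{1/3}\Gamma(1/3))$. Summing over $r$ describes the typical graph.

\begin{cor}\label{typical}
Let $t=t_c+\eps$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] The total variation distance between the kernel of $G(t)$ and the kernel of the \ER process at time $1+\alpha\eps$ tends to zero.
\item[(ii)] With $m=\frac12\log\min(1/|\eps|,n^{1/3})$, the variable $(U(t)-m)/\sqrt m$ is asymptotically standard normal.
\item[(iii)] If $\eps^3n\to\infty$, then whp the largest component is the only complex one.
\end{enumerate}
\end{cor}

Part (i) transfers every property of the kernel. For example, $G(t_c)$ is planar with probability tending to the \ER value, which is approximately $0.9978$ \cite{NRR}.

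\subsection{Further Above the Window}

For the two events in Theorem 1 of \cite{KPS} we can drop the restriction on $\eps$, at the price of an error factor.

\begin{thm}\label{far}
Let $t=t_c+\eps$ with $0<\eps\to0$, and let $\mu=\alpha\eps n^{1/3}$. Then
\begin{align*}
\Pr[G(t)\text{ has no complex component}]&=A_{1/2}(\mu)\,e^{O(1+n\eps^4)},\\
\Pr[G(t)\text{ has no cycle}]&=n^{-1/6}A_0(\mu)\,e^{O(1+n\eps^4)}.
\end{align*}
\end{thm}

Thus both probabilities are $\exp(-(1+o(1))\alpha^3\eps^3n/6)$ when $\eps^3n/\log n\to\infty$. We do not determine the term of order $n\eps^4$, and we do not treat fixed $t>t_c$.

Section \ref{irg} proves the analogue of these theorems for inhomogeneous random multigraphs. Section \ref{process} deduces the theorems, and Section \ref{cors} the corollaries.

\section{Inhomogeneous Random Multigraphs}\label{irg}

Let $Q$ be a positive semidefinite matrix with non-negative entries, indexed by a finite set $V$. The multigraph $\cG=\cG(Q)$ has independent Poisson numbers of edges, with mean $Q_{jl}$ between $j\ne l$ and mean $Q_{jj}/2$ for loops at $j$. A multigraph $G$ with multiplicities $m_{jl}$ has probability $e^{-\1\cdot Q\1/2}\wt(G)$, where
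\[
\wt(G)=\prod_{j<l}\frac{Q_{jl}^{m_{jl}}}{m_{jl}!}\prod_j\frac{(Q_{jj}/2)^{m_{jj}}}{m_{jj}!}.
\]
Let $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $Q$, and let $v\ge0$ be a unit eigenvector for $\lambda$. We assume that, for some numbers $w_j\ge1$,
\begin{equation}\label{hyp}
Q_{jl}\le w_jw_l/n,\qquad\sum_jw_j^4=O(n),\qquad\lambda\to1,\qquad\lambda_2\le1-c.
\end{equation}
In this section we put
\[
\sigma=\sum_jv_j^3,\qquad\varrho=\sigma^{2/3},\qquad\mu=\frac{\lambda-1}\varrho,\qquad\Delta=\prod_{k\ge2}(1-\lambda_k).
\]
From $Qv=\lambda v$ we get $v_j\le Lw_j/\sqrt n$. Since $|V|=O(n)$ and $\tr Q=O(1)$, it follows that $\sigma=\Theta(n^{-1/2})$ and $\Delta=\Theta(1)$.

Let $u,r,\cH$ be as in Theorem \ref{main}, and put $p_\cH=\Pr[\cK_r\in\cH]$. Let $\bar F$ be $u^U$ times the indicator of excess $r$. We allow some freedom on short cycles by considering functions of the core of the form
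\begin{equation}\label{Fdef}
F=\chi\prod_C(u\varphi_C).
\end{equation}
The product is over the cycles $C$ of the unicyclic components. The numbers $\varphi_C\in[0,1]$ equal $1$ for cycles of length at least three. The factor $\chi\in[0,1]$ depends on the complex core and vanishes unless the excess is $r$. Whenever the kernel is cubic and the complex core is a simple graph, $\chi$ is the indicator that the kernel lies in $\cH$. Put $\Pi=\sum_C(1-\varphi_C)\wt(C)$, summed over all cycles on $V$; this is $O(1)$.

\begin{prop}\label{quenched}
Assume (\ref{hyp}) and one of the following:
\begin{itemize}
\item[(A)] $r=O(1)$ and $\sum w_j^{2r+2}=O(n)$;
\item[(B)] $\mu\to\infty$, $\lambda-1=o(n^{-1/4})$ and $r=O(\mu^3)$.
\end{itemize}
Then $\E F(\cG)=(p_\cH+o(1))\cM_Q$, where
\[
\cM_Q=e_r\,e^{-u\Pi}(\Delta\varrho)^{(1-u)/2}A_y(\mu)\,e^{O(n(\lambda-1)_+^4)},\qquad y=3r+u/2.
\]
If $y>0$, then also
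\begin{equation}\label{entry}
\sum_{j,l}\frac{w_jw_l}n\,\E\big[\bar F(\cG+jl);\ \text{the new edge is in the core}\big]=o(\sqrt n\,\cM_Q).
\end{equation}
\end{prop}

We shall use (\ref{entry}) to pass from continuous to discrete time.

\subsection{An Exact Formula}

For $V_0\subseteq V$, let $N(V_0)$ be $e^{-\1\cdot Q\1/2}$ times the total weight of the forests on $V$ in which no tree contains two vertices of $V_0$. The probability that $\cG$ has core $C$ is $\wt(C)N(V(C))$.

Write $D_z$ for the diagonal matrix of a vector $z$. Products and quotients of vectors are taken coordinatewise, and a set as a subscript denotes a principal submatrix.

\begin{lem}\label{exact}
Let $\eta$ be a centered Gaussian vector with covariance $Q$. Let $b$ be a real vector with $a=Qb\ge0$, and put $z=1/(1+a+\ii\eta)$. Then
\[
N(V_0)=e^{b\cdot a/2-\1\cdot a}\,\E\Big[e^{-\ii(\1-b)\cdot\eta}\det(I-D_zQ)_{V\setminus V_0}\prod_{j\notin V_0}z_j^{-1}\Big].
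\]
\end{lem}

\begin{proof}
Put $f(x)=\det(I+D_x-Q)_{V\setminus V_0}$. By the matrix-tree theorem, $f(Q\1+\ii\eta)$ is the total weight of our forests, where each tree avoiding $V_0$ is given a root $j$ and a factor $1+\ii\eta_j$.

Expand these factors and take expectations by Wick's formula. The roots that chose $\ii\eta_j$ are matched in pairs, and a pair $j,l$ contributes $-Q_{jl}$. Regard each pair as a new edge. We obtain a sum over the same class of forests, in which each tree avoiding $V_0$ has either a marked vertex, with sign $+$, or a marked edge, with sign $-$. A tree has one more vertex than it has edges. Hence $N(V_0)=e^{-\1\cdot Q\1/2}\,\E f(Q\1+\ii\eta)$.

Finally, with $b'=\1-b$,
\[
\E f(Q\1+\ii\eta)=e^{b'\cdot Qb'/2}\,\E\big[e^{-\ii b'\cdot\eta}f(Qb+\ii\eta)\big].
\]
This is immediate for exponentials of linear functions, and follows for polynomials by differentiation.
\end{proof}

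\subsection{The Saddle Point}

For a complex vector $z$ let
\[
\|z\|_*=\frac1n\sum_jw_j^2|z_j|,\quad T_z=Q^{1/2}D_zQ^{1/2},\quad R(z)=Q^{1/2}(I-T_z)^{-1}Q^{1/2}.
\]
As a power series, $R(z)=Q+QD_zQ+\cdots$ counts walks.

The $j$th column of $Q^{1/2}$ has squared norm at most $w_j^2/n$. So $T_z-T_{z'}$ has trace norm at most $\|z-z'\|_*$. Suppose that $|\lambda-1|$, $\|z-\1\|_*$ and $\|z'-\1\|_*$ are at most $\delta=o(1)$. By the perturbation theory of a simple isolated eigenvalue \cite{Kato}, $T_z$ has one eigenvalue $\lambda_z$ near $1$, with spectral projection $vv^T+O(\delta)$. On the complementary subspace $I-T_z$ has bounded inverse. Consequently
\begin{align}
\lambda_z-\lambda_{z'}&=\textstyle\sum_jv_j^2(z_j-z'_j)+O(\delta\|z-z'\|_*),\label{P1}\\
\det(I-T_z)&=(1-\lambda_z)\,\Delta\,(1+O(\delta)),\label{P2}\\
(1-\lambda_z)R_{jl}(z)&=v_jv_l+O(\delta w_jw_l/n).\label{P3}
\end{align}

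With $s_0$ as in (\ref{AJ}), set
\[
\tau=s_0\varrho,\qquad g=(s_0-\mu)\varrho=1-\lambda+\tau,\qquad h=g+\tau.
\]
Then $c_1=\sigma/(g\sqrt h)$, $c_2=g\tau/(\sigma\sqrt h)$ and $c_3=\sigma/h^{3/2}$. Either $\tau=0$ or $g=O(\tau)$, and $n\tau^4=O(n(\lambda-1)_+^4)+o(1)$. Under both (A) and (B),
\begin{equation}\label{scales}
\bar rh\to0,\qquad ng^2h\ge c\bar r,\qquad\frac{\bar r^2}{ng^2}\to0,\qquad\bar r=o(n^{1/4}).
\end{equation}

\begin{lem}\label{saddle}
There is a vector $a\ge0$ such that, with $d=1/(1+a)$ and $b=da/(1-g)$, we have $Qb=a$ and the following hold. The norm $\theta=\|a\|$ satisfies
\[
\theta\sigma=\tau(1+O(\tau)),\qquad\|a-\theta v\|\le L\tau\theta,\qquad a_j\le L\tau w_j.
\]
Moreover $\lambda_d=1-g$, $\lambda_{d^2}=1-h+O(h^2)$, and
\[
\Psi:=\frac{b\cdot a}2+\sum_j\big(\log(1+a_j)-a_j\big)=\frac{s_0^3}3-\frac{\mu s_0^2}2+O(n\tau^4).
\]
\end{lem}

\begin{proof}
If $\tau=0$, take $a=0$. Otherwise $\lambda>1-g$. The map $a\mapsto Q(a/(1+a))/(1-g)$ is increasing, continuous and bounded, and it increases small multiples of $v$. Iteration gives a non-zero fixed point $a$. By (\ref{hyp}), $a_j\le Lw_j\theta/\sqrt n$.

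The fixed point equation can be written as
\begin{equation}\label{fixed}
\big(Q-(1-g)I\big)a=Q(da^2),\qquad\text{whence}\qquad\tau\,v\cdot a=\lambda\,v\cdot da^2.
\end{equation}
Since $(1-g)\theta=\|Q(da)\|\le\lambda\,v\cdot da+\lambda_2\theta$, we have $\theta\le L\,v\cdot da$. Cauchy-Schwarz now gives
\[
\theta^2\le L(v\cdot\1)(v\cdot da^2)\le L\sqrt n\,\tau\theta.
\]
So $\theta\le L\tau\sqrt n$, and $\|da^2\|\le L\theta^2/\sqrt n\le L\tau\theta$. Projecting (\ref{fixed}) on $v^\perp$ gives $\|a-\theta v\|\le L\tau\theta$. With the bound on $\sum w_j^4$, this shows that each of
\[
\theta^{-3}\sum a_j^3,\qquad\theta^{-2}\,v\cdot da^2,\qquad\theta^{-1}\sum v_j^2d_j^2a_j
\]
is $\sigma(1+O(\tau))$. The estimate for $\theta\sigma$ follows from (\ref{fixed}).

The matrix $QD_d$ has eigenvalue $1-g$, with eigenvector $a$. As $T_d\preceq Q$, this can only be its largest eigenvalue. Since $d-d^2=d^2a$, (\ref{P1}) gives the value of $\lambda_{d^2}$. Finally, Taylor expansion gives $\Psi=\frac12g\theta^2-\frac16\sigma\theta^3+O(n\tau^4)$, which is the stated expression.
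\end{proof}

\subsection{The Sum over Cores}

Write $z^C=\prod_{j\in V(C)}z_j$. For $|z|\le d$, coordinatewise, define
\[
\Sigma(z)=\sum_{\text{cores }C}F(C)\wt(C)z^C\,\frac{\det(I-D_zQ)_{V\setminus V(C)}}{\det(I-D_zQ)}.
\]
Define $\dot\Sigma$ in the same way, with $F$ replaced by $\bar F$ and with $\wt(C)$ replaced by its derivative with respect to $Q$ in the direction $\dot Q=(w_jw_l/n)$. Put
\[
\fs=e_r\,e^{-u\Pi}\Delta^{-u/2}\sigma^{2r}g^{-y}.
\]
Call $z$ \emph{regular} if $\|z-\1\|_*=O(h)$ and $\sum z_jv_j^3=\sigma(1+o(1/\bar r))$. By Lemma \ref{saddle}, $d$ is regular.

\begin{lem}\label{cores}
Uniformly for $|z|\le d$, we have $\Sigma(z)=O(\fs)$ and $\dot\Sigma(z)=O(\bar r\fs/g)$. If $z$ is also regular, then
\begin{equation}\label{Sigma}
\Sigma(z)=\fs\Big(p_\cH\Big(\frac g{1-\lambda_z}\Big)^y+o(1)\Big).
\end{equation}
\end{lem}

\begin{proof}
The series $-\log\det(I-D_zQ)=\sum_k\tr(D_zQ)^k/k$ is a sum over closed walks. Deleting $V(C)$ removes the walks that meet $V(C)$. So the logarithm of the ratio of determinants has modulus at most $\sum_{j\in V(C)}\delta_j$, where
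\[
\delta_j=R_{jj}(d)\le Lw_j^2/(ng)=o(1/\bar r).
\]
Put $d_j^+=d_je^{\delta_j}$ and $P(z)=\sum_CF(C)\wt(C)z^C$. Then
\begin{equation}\label{SP}
|\Sigma(z)|\le P(d^+),\qquad|\Sigma(z)-P(z)|\le P(d^+)-P(d).
\end{equation}
We have $\|d^+-d\|_*\le L/(ng)=o(g/\bar r)$. Hence $d^+$ is regular, $1-\lambda_{d^+}=g(1+o(1/\bar r))$, and $R_{jl}(d^+)\le Lw_jw_l/(ng)$.

We compare $P$ with a series in which vertices may repeat. For a multigraph $H$ let
\[
W_H(z)=\sum_{j:V(H)\to V}\ \prod_{p\in V(H)}z_{j(p)}\prod_{pq\in E(H)}R_{j(p)j(q)}(z).
\]
The multilinear part of $W_H/\aut H$ is $\sum\wt(C)z^C$, summed over the subdivisions $C$ of $H$. That of $-\frac12\log\det(I-T_z)$ is the same sum over cycles. With $\Pi(z)=\sum_C(1-\varphi_C)\wt(C)z^C$, set
\begin{align*}
\cS(z)&=e^{-u\Pi(z)}\det(I-T_z)^{-u/2}\sum_{\text{cubic }H\in\cH}\frac{W_H(z)}{\aut H},\\
\bar\cS(z)&=\det(I-T_z)^{-u/2}\sum_{\text{kernels }H\text{ of excess }r}\frac{W_H(z)}{\aut H}.
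\end{align*}
Both series have non-negative coefficients and converge for $|z|\le d^+$. Coefficientwise, $\bar\cS$ dominates $\cS$ and $P$.

Let $H$ be cubic, and let $z$ be regular with $|z|\le d^+$. Insert (\ref{P3}) in $W_H$ and expand. A vertex whose edges all take the main term contributes $\sigma(1+o(1/\bar r))$, and any other vertex contributes $O(\sigma)$. So a term with $k$ error edges has relative size at most $(Lh)^k$. As $(1+Lh)^{3r}\to1$,
\begin{equation}\label{WH}
W_H(z)=(1+o(1))\,\sigma^{2r}(1-\lambda_z)^{-3r}.
\end{equation}
By (\ref{P2}), and since $\Pi(z)=\Pi+o(1)$, the value $\cS(z)$ equals the right side of (\ref{Sigma}).

The same expansion shows that altering a bounded number of factors of $W_H(d^+)$ affects only the neighboring vertex sums. For instance, replacing one factor $R$ by a matrix with entries at most $Bw_jw_l/(ng)$ multiplies our bound by $O(B)$. We use this to show that $P-\cS=o(\fs)$ for $|z|\le d^+$. Three kinds of terms differ, and we bound each kind in $\bar\cS(d^+)$.

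\emph{Cubic kernels with a repeated vertex.} These terms total at most $L\sum_j\partial_j^2$ applied to the cubic part of $\bar\cS$. We have $\partial_jR_{kl}=R_{kj}R_{jl}$ and $\partial_j\log\det(I-T_z)=-R_{jj}$. Thus differentiating an edge factor or the determinant costs $O(w_j^2/(ng))$. Differentiating a vertex factor costs $O(w_j^3/n)$. By (\ref{scales}), the total is at most
\[
L\fs\,\bar r^2\sum_j\Big(\frac{w_j^2}{ng}+\frac{w_j^3}n\Big)^2\le L\fs\,\bar r^2\Big(\frac1{ng^2}+\frac1{\sqrt n}\Big)=o(\fs).
\]

\emph{Cubic kernels whose complex core is not simple.} Some kernel edge is then subdivided at most once. Its factor $R$ is replaced by $Q+QD_zQ$, whose entries are $O(w_jw_l/n)$. The total is $O(\bar rg\fs)=o(\fs)$.

\emph{Non-cubic kernels.} Each is a contraction $H/E$, with $H$ cubic and $E$ a non-empty forest in $H$. The stabilizer of $E$ acts faithfully on $H/E$, because an automorphism of a tree which fixes its leaves is trivial. By the orbit-stabilizer theorem, the sum over non-cubic kernels is therefore at most $\sum_H\sum_EW_{H/E}/\aut H$.

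Contracting a tree with $k$ edges replaces $k+1$ cubic vertices and $k$ edges by one vertex of degree $k+3$. This multiplies our bound by at most
\[
(Lg)^k\,\frac1n\sum_jw_j^{k+3}.
\]
Under (A) this is $O(g)$, since $k\le2r-1$. Under (B) it is at most $Lg(Lgn^{1/4})^{k-1}$, and $gn^{1/4}\to0$. There are at most $\bar rL^k$ trees with $k$ edges in $H$. So the sum over $E$ has relative size at most $L(e^{O(\bar rg)}-1)=o(1)$.

Hence $P=\cS+o(\fs)$ and $\bar\cS(d^+)=O(\fs)$. Since $\cS(d^+)-\cS(d)=o(\fs)$, the claims about $\Sigma$ follow from (\ref{SP}).

In the same way, $|\dot\Sigma(z)|$ is at most the derivative of $\bar\cS(d^+)$ in the direction $\dot Q$, with $d^+$ held fixed. The derivative of $R$ is $(I+RD_{d^+})\dot Q(I+D_{d^+}R)$, with entries $O(w_jw_l/(ng^2))$. That of $\log\det(I-T_{d^+})$ is $O(1/g)$. This gives $\dot\Sigma=O(\bar r\fs/g)$.
\end{proof}

\subsection{Proof of Proposition \ref{quenched}}

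Apply Lemma \ref{exact} with the vectors of Lemma \ref{saddle}. Put $\zeta=d\eta$, so that $z=d/(1+\ii\zeta)$ and $|z|\le d$. Let $\tilde\E$ denote expectation after tilting the law of $\eta$ by $e^{\|\zeta\|^2/2}$. Under the new law, $\eta$ is centered Gaussian with covariance $R(d^2)$. Summing over cores gives
\begin{equation}\label{integral}
\E F=e^\Psi\det(I-T_{d^2})^{-1/2}\,\tilde\E\big[\Theta\det(I-T_z)\Sigma(z)\big],
\end{equation}
where
\[
\Theta=\exp\Big(\frac{\ii g\,a\cdot\zeta}{1-g}\Big)\prod_j(1+\ii\zeta_j)e^{-\ii\zeta_j-\zeta_j^2/2},\qquad|\Theta|\le1.
\]

By (\ref{P3}), $hR_{jl}(d^2)=v_jv_l+O(hw_jw_l/n)$. Let $\xi$ be $v\cdot\eta$ divided by its standard deviation. Then $\sqrt h\,\eta_j-\xi v_j$ is Gaussian with variance $O(hw_j^2/n)$. Using $\sum w_j^4=O(n)$, Lemma \ref{saddle} and (\ref{scales}), we obtain the following estimates, with all errors understood in probability:
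\begin{gather*}
\frac{g\,a\cdot\zeta}{1-g}=c_2\big(\xi+O(\sqrt h)\big)=c_2\xi+o(1),\\
\sum\zeta_j^3=c_3\xi^3+o(1),\qquad\sum\zeta_j^4=O\Big(\frac1{nh^2}\Big)=o(1),\\
\|z-d\|_*+\frac1\sigma\sum|z_j-d_j|v_j^3=O\Big(\frac1{\sqrt{nh}}\Big)=O(gc_1),\\
\sum v_j^2(z_j-d_j)=-\ii gc_1\big(\xi+O(\sqrt h)\big)+O\Big(\frac1{nh}\Big).
\end{gather*}
It follows that, in probability, $z$ is regular and
\[
\Theta=e^{\ii c_2\xi-\ii c_3\xi^3/3}+o(1),\qquad1-\lambda_z=g\big(1+\ii c_1\xi+o(1/\bar r)\big).
\]

We may take expectations in these estimates. Indeed, the determinant is Lipschitz on sets of bounded trace norm, so $|\det(I-T_z)|\le L(g+\|z-d\|_*)$ always. Also $\tilde\E\|z-d\|_*^2\le L/(nh)\le Lg^2$. So the integrand of (\ref{integral}), divided by $g\fs$, is bounded in mean square. By (\ref{P2}) and Lemma \ref{cores},
\begin{equation}\label{evaluated}
\E F=e^\Psi(\Delta h)^{-1/2}\,\Delta g\,\fs\,\big(p_\cH J+o(1)\big).
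\end{equation}
When $J=\Theta(1)$, this is the first claim, by (\ref{AJ}) and Lemma \ref{saddle}.

The left side of (\ref{entry}) is twice the expression (\ref{integral}) with $\dot\Sigma$ in place of $\Sigma$. For $y>0$ it is therefore $O(\cM_Q\bar r/g)$, and $\bar r/g=o(\sqrt n)$.

There remains the case $y=0$, $\mu\to\infty$, where $J\to0$. We must find the probability of a forest, and we avoid the cancellation by differentiating. Let $f(s)$ be the probability that $\cG(sQ)$ is a forest, and put $\mu_s=(s\lambda-1)/\varrho$. Marking the edge that closes the first cycle shows that
\[
-sf'(s)=\E\big[\text{length of the core};\ \text{the core of $\cG(sQ)$ is one cycle}\big].
\]
The corresponding sum over cores is the multilinear part of $\frac12\sum_jz_jR_{jj}(z)$. For regular $z$ this series is $(1+o(1))/(2(1-\lambda_z))$. So the proofs of Lemma \ref{cores} and (\ref{evaluated}) apply with $r=0$, $y=1$ and $\fs=1/(2g)$. Uniformly for $\mu\le\mu_s\le2\mu$, they give
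\[
-f'(s)=\tfrac12(\Delta/\varrho)^{1/2}A_1(\mu_s)\,e^{O(n(\lambda-1)^4)+o(1)}.
\]
By Lemma \ref{airy}, $\frac12\int_\mu^{2\mu}A_1\sim\mu^{-5/2}e^{-\mu^3/6}\sim A_0(\mu)$. At the endpoint $\mu_s=2\mu$, (\ref{evaluated}) gives $f(s)=O(\varrho^{1/2}e^{-\mu^3})$, which is negligible. Integrating over $s$ completes the proof. \qed

\section{The Process: Proof of Theorems \ref{main} and \ref{far}}\label{process}

Let $\Phi(G)$ be $u^{U}$ times the indicator that $\ker G\in\cH$, and put
\[
\cM=e_r(\beta n^{-1/6})^{1-u}A_y(\mu).
\]
For Theorem \ref{far} we take $r=0$, $u\in\{0,1\}$ and $p_\cH=1$. There we may assume $n\eps^4\ge c$, since Theorem \ref{main} covers the other case.

\subsection{Continuous Time}

Until Section \ref{discrete}, the steps occur at the times of a Poisson process of rate $n/2$. A non-edge with types $i,j$ is then added at rate $\hat\kappa_{ij}/n$, where $\hat\kappa_{ij}=\kappa_{ij}(X/n)+O(1/n)$. For any process with such rates, Bernstein's inequality for martingales and Gronwall's lemma give
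\begin{equation}\label{conc}
\Pr\Big[\sup_{s\le t}\|X(s)/n-x(s)\|>\delta\Big]\le Le^{-cn\delta^2}\qquad(0<\delta\le1).
\end{equation}
The same bound holds for the number of births of large components, which we append to $X$. It also holds for the number of edges within each type class.

The rates depend slightly on these edge counts, which determine how many pairs can be offered. One edge changes $\hat\kappa_{ij}$ by $O(n^{-2})$. We remove this dependence as follows. Put $\delta_0=|\eps|+n^{-1/4}$. In $\hat\kappa$, replace the edge counts by their deterministic approximations, add $\pm L\delta_0/n$, and take positive parts. This gives rates $\hat\kappa^\pm$ that depend only on the type counts and the time.

We have $\hat\kappa^-\le\hat\kappa\le\hat\kappa^+$ outside a set of trajectories which has probability at most $Le^{-cn\delta_0^2}$ in each of the three processes. This is $o(\cM/n)$, with room to spare for the error factor in Theorem \ref{far}. The density of a trajectory is the product of its jump rates times $\exp(-\int\text{total rate})$, and the total rates differ by $O(\delta_0)$. So outside that set, the true density lies between the other two, up to factors $1+o(1)$.

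It therefore suffices to estimate our expectations when $\hat\kappa$ depends only on the type counts and the time. We assume this, and write $\hat\gamma=\hat\kappa_{\omega\omega}$.

\subsection{The Skeleton}

The \emph{skeleton} consists of the edges which, when added, joined two different components of which at least one was small. It is a forest, it determines all the types, and its evolution does not depend on the other edges. Let $V$ be its set of components at time $t$. We call the large ones \emph{clusters}.

Condition on the history of the skeleton up to time $t$. Every other pair $pq$ is then present independently with probability $1-e^{-k_{pq}}$, where
\[
k_{pq}=\frac1n\int_0^t\Big(\hat\gamma\,\1\{p,q\text{ are large}\}+\sum_{i\le K}\hat\kappa_{ii}\1\{p,q\text{ share a component of size }i\}\Big)ds.
\]
Use the same formula for $p=q$. The matrix $(k_{pq})$ is positive semidefinite. By Schur's product theorem, so is the matrix with entries $\tilde k_{pq}=e^{k_{pq}}-1=O(1/n)$.

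Consider the Poisson multigraph $\cG(\tilde k)$. Call it \emph{allowed} if it has no loop, no multiple edge and no edge parallel to the skeleton. Given that it is allowed, it has exactly the law of the non-skeleton edges, because $\tilde k_{pq}/(1+\tilde k_{pq})=1-e^{-k_{pq}}$. Contracting the skeleton turns $\cG(\tilde k)$ into $\cG(Q)$, where
\[
Q_{jl}=\sum_{p\in j,\ q\in l}\tilde k_{pq}\qquad(j,l\in V).
\]
We take $w_j$ to be a large constant times the size of $j$.

Contraction preserves $U$ and the excess. If the contracted kernel is cubic, it equals the original kernel. So the conditional expectation of $\Phi\1\{\text{allowed}\}$ given $\cG(Q)$ is a function $F$ of the form (\ref{Fdef}), with
\[
\Pi=\frac12\sum_p\tilde k_{pp}+\sum_{pq\in\text{skeleton}}\tilde k_{pq}+\frac12\sum_{j<l}\ \sum_{p\in j,\ q\in l}\tilde k_{pq}^2.
\]
The probability of being allowed is always at least $c$. It is $e^{-\Pi+o(1)}$ when $\sum w_j^2=O(n)$, and in that case
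\begin{equation}\label{reduce}
\E[\Phi\mid\text{skeleton}]=e^{\Pi+o(1)}\,\E F(\cG(Q)).
\end{equation}

\subsection{The Spectrum}

Let $Y_j(s)$ be the number of vertices of $j\in V$ that are large at time $s$. In the limit, such a path jumps from $0$ to $k$ with intensity $\gamma^{\rm b}_k\,ds$, and then jumps by $i$ at rate $\gamma^{\rm a}_iY$. Let $\nu$ be the resulting finite measure on paths, and put $m_k=\int Y^{\otimes k}d\nu$. Comparison with a Yule process gives $\int e^{cY(t)}d\nu\le L$.

Let $\cT_t$ be the operator with kernel $m_2$ on $L^2([0,t],\gamma\,ds)$, and let $\Lambda(t)$ be its norm. The characterization of $t_c$ in the next lemma is due to \cite{BBW1}. We include a short proof.

\begin{lem}\label{operator}
The eigenvalue $\Lambda(t)$ is simple and smooth in $t$, with $\Lambda(t_c)=1$ and $\Lambda'(t_c)>0$. If $\phi_t$ is its positive unit eigenfunction, then $\langle m_3,\phi_t^{\otimes3}\rangle=\sigma_0+O(|t-t_c|)$ for a constant $\sigma_0>0$.
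\end{lem}

\begin{proof}
With $E(s)=\exp\int_0^sB_1$, the moment equations give
\[
m_2(s,s')=E(s)E(s')\int_0^{\min(s,s')}B_2/E^2.
\]
This kernel is positive, so the top eigenvalue is simple. After rescaling $[0,t]$ to $[0,1]$, the operator depends smoothly on $t$. Hence so do $\Lambda$ and $\phi_t$. As $m_3$ is Lipschitz, the last claim follows.

The number $\Lambda(t)$ is also the norm of the kernel $\int_0^t\gamma Y\tilde Y\,ds$ on $L^2(\nu)$. Testing this kernel at later times on its eigenfunction at $t_c$ gives $\Lambda'(t_c)>0$.

Let $\psi'=-B_1\psi-\gamma f$ and $f'=B_2\psi+B_1f$, with $\psi(0)=1$ and $f(0)=0$. Then $f/\psi$ solves (\ref{riccati}). So $t_c$ is the first zero of $\psi$, and $f>0$ on $(0,t_c]$. Since $(E\psi)'=-\gamma Ef$ and $(f/E)'=B_2\psi/E$, integration by parts gives
\[
(\cT_tf)(s)=f(s)-m_2(s,t)\psi(t).
\]
Thus $f$ is a positive eigenfunction of $\cT_{t_c}$ with eigenvalue $1$.
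\end{proof}

Let $M\to\infty$ with $M=O(n^{1/4})$. Using $L^2$ norms for the tensors, define
\[
\hat m_k=\frac1n\sum_j\min(Y_j,M)^{\otimes k},\qquad
\Xi=n^{-1/2}+\sup_{s\le t}\|X/n-x\|+\|\hat m_2-m_2\|.
\]

\begin{lem}\label{moments}
Each bound below fails with at most the stated probability.
\begin{itemize}
\item[(a)] For $n^{-1/2}\le\delta\le1/M$, the bound $\Xi\le L(\delta+e^{-cM})$: probability $Le^{-cn\delta^2}$.
\item[(b)] $\|\hat m_3-m_3\|\le L/M$: probability $Le^{-cn/M^3}$.
\item[(c)] For fixed $k\ge4$, $\sum_j\min(Y_j(t),M)^k\le Ln$: probability $Le^{-cn/M^{k-1}}$.
\item[(d)] $\max_jY_j(t)\le M$: probability $Lne^{-cM}$.
\end{itemize}
\end{lem}

\begin{proof}
Outside the event in (\ref{conc}), the birth and attachment rates are within $L\delta$ of their limits. By thinning, the clusters then lie between those of two systems with the deterministic rates $(\gamma^{\rm b}\pm L\delta)_+$ and $(\gamma^{\rm a}\pm L\delta)_+$. So $\hat m_k$ lies pointwise between its values in these systems. Their means are $m_k+O(\delta+e^{-cM})$, since the moments solve linear ODE's.

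In each of the two systems the paths form a Poisson process, with some intensity $n\nu'$ satisfying $\int e^{cY(t)}d\nu'\le L$. For independent centered vectors $\xi_i$ in a Hilbert space,
\[
\E\cosh\Big(\vartheta\Big\|\sum\xi_i\Big\|\Big)\le\prod\E\big(e^{\vartheta\|\xi_i\|}-\vartheta\|\xi_i\|\big);
\]
see \cite{Pin}. Split the Poisson process into many independent parts and pass to the limit. Since $\|\min(Y,M)^{\otimes k}\|\le LM^{k-1}Y(t)$, we get in either system
\[
\E\cosh\big(\vartheta n\|\hat m_k-\E\hat m_k\|\big)\le e^{Ln\vartheta^2}\qquad\text{for }0\le\vartheta\le c/M^{k-1}.
\]
For (a) take $\vartheta=c\delta$. For (b) take $\delta=1/M$ and $\vartheta=c/M^2$. For (c) and (d), dominate the clusters by a system with large constant rates. Then (c) is the scalar case of the last display, and (d) is a union bound.
\end{proof}

Suppose now that $\Xi\le1/M$, and that (b) and the case $k=4$ of (c) hold. Consider the matrix
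\[
Q^M_{jl}=\frac1n\int_0^t\hat\gamma\,\min(Y_j,M)\min(Y_l,M)\,ds\le Q_{jl},
\]
with the weights $w_j$ truncated accordingly. Replacing $\hat\gamma$ by $\gamma$ changes it by $O(\Xi)$ in Hilbert-Schmidt norm. The resulting Gram matrix has the same non-zero eigenvalues as the operator with kernel $\hat m_2$. If $\hat\phi$ is the top unit eigenfunction of that operator, the top eigenvector of the matrix has coordinates $\langle\min(Y_j,M),\hat\phi\rangle/\sqrt{n\lambda}$. Its sum of cubes is $\lambda^{-3/2}n^{-1/2}\langle\hat m_3,\hat\phi^{\otimes3}\rangle$.

Moving $v$ by $\delta$ in norm changes $\sigma$ by $O(\delta/\sqrt n)$, as $\sum v_j^4=O(1/n)$. By Lemma \ref{operator} and the spectral gap, $Q^M$ therefore satisfies (\ref{hyp}), with
\begin{equation}\label{data}
\lambda=1+\Lambda'(t_c)\eps+O(\eps^2+\Xi),\qquad\sqrt n\,\sigma=\sigma_0+O(|\eps|+1/M).
\end{equation}

Suppose that (d) holds as well. Then $Q-Q^M$ is a diagonal matrix with entries $O(w_j/n)$ plus a matrix with entries $O(w_jw_l/n^2)$. Its Hilbert-Schmidt norm is $O(n^{-1/2})$. So $Q$ also satisfies (\ref{hyp}) and (\ref{data}).

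For $Q$, the quantities $\Delta$ and $\Pi$ converge to constants $\Delta_0>0$ and $\Pi_0$ that depend only on the rule. To see this, write
\[
\log\Delta=\lambda-\tr Q+\sum_{k\ge2}\big(\log(1-\lambda_k)+\lambda_k\big).
\]
The last sum is continuous in Hilbert-Schmidt norm. Also
\[
\tr Q=\int_0^t\Big(\gamma\,\hat m_2(s,s)+\sum_{i\le K}i\kappa_{ii}x_i\Big)ds+o(1).
\]
This converges, because $\hat m_2$ is bounded, is monotone in each variable, and tends in $L^2$ to the continuous function $m_2$.

Up to $o(1)$, the first two sums in $\Pi$ are time integrals of $\kappa_{ii}$ against the densities of vertices and of skeleton edges of type $i$. These densities are determined by $X/n$. The third sum is $\frac14\iint\gamma(s)\gamma(s')x_\omega(\min(s,s'))^2\,ds\,ds'+o(1)$. So $\Pi$ converges too.

We now define
\begin{equation}\label{constants}
\alpha=\Lambda'(t_c)\,\sigma_0^{-2/3},\qquad\beta=e^{\Pi_0}\Delta_0^{1/2}\sigma_0^{1/3}.
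\end{equation}
By (\ref{data}), the parameter $\hat\mu=(\lambda-1)/\varrho$ of either matrix satisfies
\begin{equation}\label{muhat}
\hat\mu=\mu\big(1+O(|\eps|+1/M)\big)+O(n^{1/3}\Xi).
\end{equation}

\subsection{Averaging over the Skeleton}\label{average}

In the setting of Theorem \ref{main}, take $M=n^{1/4}$. Call the skeleton \emph{good} if $\Xi\le n^{-3/8}$ and if (b), (d) and the case $k=4$ of (c) hold. This fails with probability $O(e^{-cn^{1/4}})$. By Lemma \ref{airy}, that is $o(\cM/n)$, since $\mu_+^3=o(n^{1/4})$.

If $\mu$ is bounded above, we also require $\sum w_j^{2r+2}\le Ln$. By (c) and (d), applied with a small power of $n$ in place of $M$, this fails with probability $O(e^{-n^c})$. That is again negligible, since now $\cM\ge n^{-L}$.

Proposition \ref{quenched} applies uniformly to good skeletons: in case (A) if $\mu$ is bounded above, and in case (B) if $\mu\to\infty$. We have $\mu_+^3(|\eps|+1/M)=o(1)$ and $\mu_+^2n^{1/3}=o(\sqrt n)$. So (\ref{slow}), (\ref{reduce}) and (\ref{muhat}) give
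\[
\E[\Phi\mid\text{skeleton}]=(p_\cH+o(1))\,\cM\,e^{o(\sqrt n\,\Xi)}.
\]
By (a), $\sqrt n\,\Xi$ has Gaussian tails on the good event. Hence
\begin{equation}\label{cont}
\E\Phi=(p_\cH+o(1))\cM.
\end{equation}

A new edge can increase $\Phi$ only if it becomes an edge of the core. Averaging (\ref{entry}) in the same way therefore gives
\begin{equation}\label{flux}
\frac1n\,\E\sum_{\text{non-edges }pq}\big(\Phi(G+pq)-\Phi(G)\big)_+=o(\sqrt n\,\cM).
\end{equation}
For $y=0$ this is trivial, as $\Phi$ is then decreasing.

In the setting of Theorem \ref{far}, we claim that
\begin{equation}\label{contfar}
\E\Phi=\cM\,e^{O(n\eps^4)}.
\end{equation}
With probability at least $1/2$, the skeleton is good and $\Xi\le Ln^{-1/2}=O(\eps^2)$. Then $\hat\mu=\mu(1+O(\eps))$, and case (A) of the proposition gives the lower bound.

For the upper bound take $M=c/\eps$, with $c$ so small that (b) and the case $k=4$ of (c) fail with probability $O(e^{-\mu^3})$. By (a), the same failure bound holds for $\Xi\le\eps^{5/4}$. As $\bar F$ is now decreasing, outside these events
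\[
\E[\Phi\mid\text{skeleton}]\le L\,\E\bar F(\cG(Q^M))\le\cM\,e^{L(n\eps^4+n\eps^2\Xi)}.
\]
Integrating against the Gaussian tail in (a) proves (\ref{contfar}).

\subsection{Return to Discrete Time}\label{discrete}

Let $\Phi_k$ be the value of $\Phi$ after $k$ steps of the original process. Put $f_k=\E\Phi_k$ and $m=\lfloor tn/2\rfloor$. Let $N_s$ be Poisson with mean $ns/2$, and let $\tilde f(s)=\E f_{N_s}$. This is the quantity estimated in (\ref{cont}) and (\ref{contfar}).

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{cont}) and (\ref{slow}), $\tilde f(s)=(p_\cH+o(1))\cM$ whenever $s=t+O(n^{-1/2})$.

Fix a large constant $B$. Every $k$ with $|k-m|\le4B\sqrt n$ has $\Pr[N_t=k]=\Omega(n^{-1/2})$. A given pair is added in a given step with probability $O(n^{-2})$. So (\ref{flux}) shows that the sum of $\E(\Phi_{k+1}-\Phi_k)_+$ over this range is $o(\cM)$. Consequently
\begin{equation}\label{almost}
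f_{k'}\le f_k+o(\cM)\qquad\text{for all $k\le k'$ in this range.}
\end{equation}

Take first $s=t-4Bn^{-1/2}$. Chebyshev's inequality and (\ref{almost}) give
\[
(1-L/B^2)f_m\le\tilde f(s)+o(\cM).
\]
Take next $s=t+4Bn^{-1/2}$. For $|k-ns/2|>B\sqrt n$, the ratio of Poisson probabilities gives
\[
\Pr[N_s=k]\le Le^{-cB}\big(\Pr[N_{s-n^{-1/2}}=k]+\Pr[N_{s+n^{-1/2}}=k]\big).
\]
These $k$ therefore contribute at most $Le^{-cB}\cM$ to $\tilde f(s)$. By (\ref{almost}), the others contribute at most $f_m+o(\cM)$. Letting $B\to\infty$ gives $f_m=(p_\cH+o(1))\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{far}]
Here $f_k$ is decreasing, so $f_m\le\tilde f(t)/\Pr[N_t\le m]\le L\tilde f(t)$.

Let $s=t+B\eps^2$. For $k\le m$ we have $\Pr[N_s=k]\le e^{-cB^2n\eps^4}\Pr[N_t=k]$. So by (\ref{contfar}),
\[
f_m\ge\tilde f(s)-e^{-cB^2n\eps^4}\tilde f(t)\ge\cM\big(e^{-LBn\eps^4}-e^{(L-cB^2)n\eps^4}\big).
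\]
A large constant $B$ gives the lower bound.
\end{proof}

\section{Proof of the Corollaries}\label{cors}

\begin{proof}[Proof of Corollary \ref{sub}]
Here $\mu=-\alpha\eps n^{1/3}\to-\infty$. The second claim is Theorem \ref{main} with $r=u=0$. The case $r=u=1$ shows that the excess equals one with probability $\sim\frac5{24}|\mu|^{-3}$. This is the lower bound in the first claim.

Having a complex component is an increasing event. For the upper bound we may therefore work in continuous time, at $t_c-\eps+n^{-2/5}$. Given a good skeleton, the contracted graph is dominated by $\cG(Q)$. If it has a complex component, it contains a subdivision of a kernel of excess one. The expected number of such subgraphs of $\cG(Q)$ is at most $\sum_HW_H(\1)/\aut H$. Now $d=\1$ and $g=1-\lambda$. By (\ref{WH}) and the bound on non-cubic kernels, the sum is
\[
(e_1+o(1))\,\sigma^2(1-\lambda)^{-3}\sim\tfrac5{24}|\mu|^{-3}.\qedhere
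\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{typical}]
(i) Fix $B$ and take $u=1$. Theorem \ref{main} gives the same formula for both processes, uniformly in $\cH$ and in $r\le B(1+\mu_+^3)$. In the \ER process the excess divided by $1+\mu_+^3$ is tight \cite{JKLP,L90}. So for large $B$ these values of $r$ carry nearly all the mass, in one process and hence in both. Summing over $r$ proves the claim.

(ii) If $\mu\to\infty$, then by (i) and \cite{L90} the excess is whp $(\frac23+o(1))\mu^3$. Otherwise it is tight. In either case we may condition on a value of $r$ for which $s_0-\mu=\Theta(1+|\mu|)$.

Fix $z\ge0$ and take $u=e^{-z/\sqrt m}$. Theorem \ref{main} and (\ref{AJ}) give
\[
\E[u^U\mid\text{excess }r]\sim\big(\beta n^{-1/6}\sqrt{s_0-\mu}\big)^{1-u}\sim e^{(u-1)m}.
\]
So the conditional expectation of $e^{-z(U-m)/\sqrt m}$ tends to $e^{z^2/2}$ for every $z\ge0$. This implies convergence to the standard normal law.

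(iii) The \ER process whp has exactly one complex component \cite{L90}, and by (i) so does $G(t)$. By Theorem 1.1 of \cite{RW}, when $\eps\to0$ and $\eps^3n\to\infty$, the largest component whp has size $\Theta(\eps n)$ and all others have size $o(\eps n)$. The largest component at $t_c+\eps/2$ receives an internal edge with probability at least $c\eps^2$ in each of the next $\Theta(\eps n)$ steps. So whp it is complex at time $t$, and it is then contained in the largest component.
\end{proof}

\end{document}
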